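\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Int}{int}

\title{A short proof that Heegaard splittings of graph manifolds are standard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schultens proved that strongly irreducible Heegaard splittings of totally orientable generalized graph manifolds are standard. We give an elementary proof, based on a one-parameter isotopy argument and on the effect of two disjoint boundary compressions. For a manifold with at least one edge, the proof uses no earlier classification of Heegaard splittings, no thin position and no Rubinstein--Scharlemann graphic.
\end{abstract}

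\maketitle

\section{Introduction}

This paper concerns the position of a Heegaard surface in a graph manifold. For Seifert fibered spaces this position was determined in \cite{S95} and \cite{MS}, and for graph manifolds it was determined by Schultens in \cite{S04}. Her proof finds one piece of the decomposition, the active component, outside of which the surface is incompressible. It then examines five kinds of active component. Among its tools are the thin position argument for exceptional fibers from \cite{S95}, Scharlemann's theorem on solid tori \cite[Theorem 3.3]{Sc}, and a long analysis, modelled on \cite{CS}, of the two-parameter graphic of \cite{RS}. Our purpose is to prove the theorem without these tools.

Here are the results. The terminology is explained in Section \ref{sec:def}.

\begin{thm}[{\cite[Theorem 1.1]{S04}}]\label{thm:main}
Every strongly irreducible Heegaard splitting $M=V\cup_S W$ of a totally orientable generalized graph manifold is standard.
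\end{thm}

If $M$ has no edges, then it is a Seifert fibered space or a product, and the statement is the earlier classification recalled in Theorem \ref{thm:noedge}. We quote that case, as \cite{S04} does, and make no use of it in the case with edges. There we prove a slightly sharper statement.

\begin{thm}\label{thm:sharp}
Suppose in addition that $M$ has an edge and that both $V$ and $W$ contain essential disks. Then $S$ can be isotoped so that, with one exception, it is horizontal or vertical in each vertex manifold and consists of spanning annuli in each edge manifold. The exception is one of the following:

{\rm(a)} a Seifert vertex manifold in which $S$ is pseudovertical, with a single tube;

{\rm(b)} a Seifert vertex manifold in which $S$ is pseudohorizontal;

{\rm(c)} an edge manifold $M_e$ in which $S$ is obtained from spanning annuli by surgery along one arc parallel into $\partial M_e$;

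{\rm(d)} an edge manifold in which $S$ is of type {\rm(2)} of Definition \ref{def:standard}.
\end{thm}

The description of arbitrary irreducible splittings follows as in \cite{S04}.

\begin{thm}[{\cite[Theorems 1.2 and 1.3]{S04}}]\label{thm:general}
Let $V\cup_S W$ be an irreducible Heegaard splitting of a totally orientable graph manifold, and let
$(V_1\cup_{S_1}W_1)\cup_{F_1}\dots\cup_{F_{m-1}}(V_m\cup_{S_m}W_m)$
be any weak reduction of it. Then each component of $V_i\cup W_i$ is a totally orientable generalized graph manifold on which $S_i$ gives a standard splitting, and $\chi(S)=\sum\chi(S_i)-\sum\chi(F_i)$. In particular, $V\cup_S W$ is an amalgamation of standard splittings.
\end{thm}

The closest earlier argument is that of Scharlemann and Schultens in \cite[Theorem 3.8]{SS}. They cut a Seifert piece along vertical annuli, use a sweepout to remove trivial arcs of intersection, and push two simultaneous boundary compressions into a collar. We owe this outline to them. Their argument is given in condensed form and quotes the classification of intersections with solid tori, and its list of outcomes includes neither (b) nor (d). Bachman, Schleimer and Sedgwick \cite{BSS} label sweepouts by compressing disks, and they show that boundary compressions to opposite sides change the boundary slope by distance at most one. Lemma \ref{lem:sweep} is a form of this familiar labelling argument, which goes back to \cite{G} and \cite{RS}. Lemma \ref{lem:cut} is a form of \cite[Lemma 6.1]{S04}. Proposition \ref{prop:solid}(i) is essentially the bicompressible case of \cite[Theorem 3.3]{Sc}. We prove all of these here.

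The strategy is as follows. Make $S$ meet the decomposing surfaces in as few essential curves as possible. Two disjoint boundary compressions to opposite sides then have only one possible configuration, namely (d). This observation replaces the graphic. If there are no such compressions, or if the boundary curves are fibers, then Lemma \ref{lem:sweep} makes $S$ horizontal or vertical along a system of vertical annuli or rectangles. In the vertical case, the same lemma applied to a meridian disk gives (a). In the horizontal case, all remaining compressions and boundary compressions lie on one component of $S$ in one solid torus or ball. This component is an annulus, and it gives (b) or (c). This replaces thin position, and it treats Seifert and product vertex manifolds together.

\section{Generalized graph manifolds and standard splittings}\label{sec:def}

We recall the definitions of \cite{S04} and the results to be quoted. The manifold $M$ is compact, connected and orientable. We write $\eta(X)$ for an open regular neighborhood of $X$, and $N|A$ for $N\setminus\eta(A)$. The \emph{frontier} $\Fr N$ of a 3--dimensional submanifold $N\subset M$ is the closure of $\partial N\setminus\partial M$.

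\begin{defn}
A \emph{generalized graph manifold} is built from vertex manifolds and edge manifolds. A \emph{vertex manifold} $M_v$ is a Seifert fibered space, or a product $F\times I$ of a compact surface and an interval. In the second case its \emph{fibers} are the intervals $\{x\}\times I$. An \emph{edge manifold} is a product $M_e=T_e\times I$, where $T_e$ is a torus or an annulus, and it is attached to the vertex manifolds along $T_e\times\partial I$. A torus is attached to a boundary component of a Seifert vertex manifold. An annulus is attached to an annulus of fibers in the boundary of a Seifert vertex manifold, or to a component of some $\partial F\times I$. Every component of each $\partial F\times I$ is so used.

The manifold is \emph{totally orientable} if the bases of all its vertex manifolds are orientable. It is a \emph{graph manifold} if all vertex manifolds are Seifert fibered and all $T_e$ are tori.
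\end{defn}

Put $\mathcal T=\bigcup_e T_e\times\{\frac12\}$. As in \cite{S04} (see the proof of Lemma 4.2 there), the decomposing surfaces are understood to be incompressible, that is, $\pi_1$--injective. So if there is an edge, then $M$ and its vertex manifolds are irreducible, $\pi_1(M)$ is infinite, and every Seifert fiber has infinite order in $\pi_1(M)$.

A Heegaard splitting $M=V\cup_S W$ is a decomposition into two compression bodies along $S=\partial_+V=\partial_+W$. A disk properly embedded in $V$ or $W$ is \emph{essential} if its boundary is an essential curve in $S$. The splitting is \emph{strongly irreducible} \cite{CG} if every essential disk of $V$ meets every essential disk of $W$. \emph{Surgery} on a surface along an arc means ambient 1--surgery, that is, attaching a tube.

\begin{defn}
A surface in a vertex manifold is \emph{vertical} if it is a union of fibers, and \emph{horizontal} if it is transverse to the fibers. It may be empty. A surface in a Seifert vertex manifold is \emph{pseudohorizontal} if it meets a fibered neighborhood of some fiber $f$ in an annulus with core $f$ and is horizontal elsewhere. It is \emph{pseudovertical} if it is obtained from vertical annuli and tori by surgery along arcs that project to disjoint embedded arcs in the base. A \emph{spanning annulus} in $T_e\times I$ is an annulus isotopic to $c\times I$, with $c$ essential in $T_e$.
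\end{defn}

\begin{defn}\label{def:standard}
Suppose $M$ has an edge. A splitting $V\cup_S W$ is \emph{standard} if, after an isotopy, $S$ is horizontal, pseudohorizontal, vertical or pseudovertical in each vertex manifold, and is of one of two types in each edge manifold:

(1) $S\cap M_e$ consists of incompressible annuli, or is obtained from such annuli by surgery along one arc isotopic into $\partial M_e$.

(2) $T_e$ is a torus, and $V\cap M_e$ or $W\cap M_e$ is a regular neighborhood of $(c\times\{0\})\cup(\{p\}\times I)\cup(c'\times\{1\})$, where $c,c'\subset T_e$ are simple closed curves crossing at the single point $p$.
\end{defn}

When there are no edges, the standard splittings are those of the following theorem.

\begin{thm}[\cite{MS}, \cite{S95}, \cite{ST1}]\label{thm:noedge}
An irreducible Heegaard splitting of a totally orientable Seifert fibered space is a vertical or a horizontal splitting; its splitting surface is then called pseudovertical or pseudohorizontal. For a closed orientable surface $F$, the surface of an irreducible splitting of $F\times I$ is a level, or two levels joined by a vertical tube.
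\end{thm}

Apart from general position, the proof of Theorem \ref{thm:sharp} needs only the following classical fact (see \cite{W}).

\begin{lem}\label{lem:classical}
Let $U$ be a solid torus or $D^2\times I$. Let $P\subset U$ be a two-sided incompressible surface without closed components, whose boundary curves are essential in $\partial U$ or in $\partial D^2\times I$, respectively. If these curves bound disks in $U$, then $P$ consists of disks. Otherwise $P$ consists of boundary parallel annuli. If $U$ is fibered, then disks with horizontal boundary can be made horizontal, and annuli bounded by fibers can be made vertical, by an isotopy fixing $\partial U$.
\end{lem}

A \emph{weak reduction} of a splitting is a reordering of its 1--handles and 2--handles that gives a decomposition as in Theorem \ref{thm:general}, with every $F_i$ incompressible and every $V_i\cup_{S_i}W_i$ strongly irreducible on each component. The next two facts are used only for Theorem \ref{thm:general}.

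\begin{thm}[\cite{ST2}, {\cite[Proposition 2.8]{S93}}]\label{thm:untel}
An irreducible Heegaard splitting has a weak reduction, and it is the amalgamation of the splittings in any of its weak reductions.
\end{thm}

\begin{thm}[{\cite[VI.34]{J}}]\label{thm:jaco}
A two-sided incompressible surface in an irreducible orientable Seifert fibered space, no component of which is a disk, a sphere or a boundary parallel annulus, is isotopic to a horizontal or a vertical surface.
\end{thm}

\section{Blocks and bigons}

In this section we study boundary compressions of the part of $S$ that lies in a submanifold. From here through Section \ref{sec:vertex} the hypotheses of Theorem \ref{thm:sharp} are in force. Since $\pi_1(S)$ surjects onto $\pi_1(M)$, the surface $S$ does not lie in a ball.

\begin{defn}
A \emph{block} is a compact, connected, irreducible 3--dimensional submanifold $N\subset M$, with frontier transverse to $S$, such that
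\begin{equation}\tag{$*$}
\text{every disk in $S$ with boundary in $\Int N$ lies in $\Int N$.}
\end{equation}
It is \emph{active} if $\Int N$ contains an essential disk of $V$ and an essential disk of $W$. It is \emph{passive} if $M\setminus N$ contains such disks.
\end{defn}

Condition $(*)$ holds if all curves of $S\cap\Fr N$ are nontrivial in $\pi_1(M)$. It also passes from $N$ to a submanifold $N'\subset N$ if every curve of $S\cap\Fr N'$ meets $\Fr N$, or is joined to $\Fr N$ by a path in $S\setminus\Int N'$. Indeed, a disk violating $(*)$ for $N'$ would contain such a curve and its path.

\begin{defn}
Let $N$ be a block. A \emph{band} is an annulus $B\subset\Fr N$ with $B\cap S=\partial B$. A \emph{trivial annulus} is a component of $S\cap N$ that is parallel to a band through a region whose interior misses $S$.

A \emph{bigon} is a disk $D\subset N$ whose boundary is the union of two arcs: its \emph{top} $D\cap S$, and its \emph{base} $D\cap\partial N$, which is a spanning arc of a band. A \emph{pair} consists of two disjoint bigons, one in $V$ and one in $W$.

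A \emph{$V$--curve} of $N$ is either the top of a bigon in $V$, or a circle in $S\cap\Int N$ that bounds an essential disk of $V$. This disk need not lie in $N$. We define \emph{$W$--curves} in the same way.
\end{defn}

A proper isotopy of a curve in $S\cap N$ extends to an isotopy of $N$ preserving $S$. So being a $V$--curve is invariant under such isotopies. By $(*)$, the boundary of a compressing disk for $S\cap N$ is a $V$--curve or a $W$--curve.

Let $D\subset V$ be a bigon with base in the band $B$. A thin regular neighborhood of $B\cup D$ in $V\cap N$ is cut off by a disk in $\Int N$, which we call $D^+$. Its boundary is the band sum of the two curves of $\partial B$ along the top of $D$. We use the same notation for bigons in $W$.

\begin{lem}\label{lem:plus}
Either $D^+$ is essential, or the top of $D$ lies on a trivial annulus that is parallel to $B$.
\end{lem}

\begin{proof}
Suppose $\partial D^+$ bounds a disk $\delta\subset S$. By $(*)$, $\delta$ lies in $\Int N$, so it is on the side of $\partial D^+$ away from $\partial B$. Hence the component of $S\cap N$ containing the top of $D$ is an annulus $Q$ with $\partial Q=\partial B$. The sphere $D^+\cup\delta$ bounds a ball in $N$. The connected surface $S\setminus\delta$ contains $\partial B$, so it lies outside this ball. The ball and the neighborhood of $B\cup D$ together form a solid torus bounded by $Q\cup B$, with meridian disk $D$. This is the required parallelism.
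\end{proof}

\begin{lem}\label{lem:meet}
Let $N$ be a block.

{\rm(i)} If $N$ has no trivial annulus and no pair, then every $V$--curve meets every $W$--curve.

{\rm(ii)} If $N$ is passive, then no circle is a $V$--curve or a $W$--curve, and $S\cap N$ is incompressible. If moreover $N$ has no trivial annulus, then it has no bigon.
\end{lem}

\begin{proof}
For (i), two disjoint circles contradict strong irreducibility, and two disjoint arcs give a pair. If the top of a bigon $D$ misses a circle, then so does $\partial D^+$, and $D^+$ is essential by Lemma \ref{lem:plus}. This reduces to the case of two circles. For (ii), such a circle would miss the essential disks outside $N$, and so would $D^+$ for a bigon $D$.
\end{proof}

The next lemma will produce the tubes in (a) and (c).

\begin{lem}\label{lem:tube}
Let $E$ be a bigon of $N$. Let $G\subset\Int N$ be a disk on the other side of $S$, with $G\cap S=\partial G$, whose boundary crosses the top of $E$ exactly once. Let $S_0$ be the result of compressing $S$ along $G$. Then, up to an isotopy in $N$ fixing $\partial N$, $S$ is obtained from $S_0$ by surgery along a copy of the base of $E$ pushed slightly into $N$.
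\end{lem}

\begin{proof}
Write a neighborhood of $G$ as $G\times I$. Then $S$ is obtained from $S_0$ by surgery along $\tau=\{x\}\times I$, for $x\in\Int G$. Extend $E$ by (a radius of $G$)$\times I$. The result is a rectangle with two opposite sides in $S_0$, whose other sides are $\tau$ and the base of $E$. Slide $\tau$ across this rectangle.
\end{proof}

Finally, we describe what a pair does.

\begin{lem}\label{lem:collar}
Let $N$ be a block without trivial annuli, whose frontier consists of tori and annuli that meet $S$ in curves essential in them. Let $D\subset V$ and $E\subset W$ be a pair. Then their bands share a boundary curve, and so lie in one component $T$ of $\Fr N$. A regular neighborhood of $T\cup D\cup E$ in $N$ is a collar $C=T\times I$ of $T=T\times\{0\}$. It contains the essential disks $D^+$ and $E^+$, and $\chi(S\cap C)=-2$. The curves of $S\cap(T\times\{1\})$ are essential in $T\times\{1\}$, and one of the following holds:

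{\rm(i)} The bands share one curve. Then $T\times\{1\}$ meets $S$ in two fewer curves than $T$ does, and the slope is unchanged.

{\rm(ii)} The bands share both curves. Then $T$ is a torus, each end of $C$ meets $S$ in two curves, and $S\cap C$ is of type {\rm(2)}.
\end{lem}

\begin{proof}
The disks $D^+$ and $E^+$ are essential by Lemma \ref{lem:plus}. If the bands were disjoint, these disks would be disjoint too. So the bands share a curve.

Let $\beta_D,\beta_E$ be the bases, and let $\nu_D,\nu_E$ be thin rectangles about them in their bands. The surface $S\cap C$ is a collar of $S\cap T$ together with two strips, along the tops of $D$ and $E$. Passing from $T\times\{0\}$ to $T\times\{1\}$ performs the two boundary compressions. Thus we may choose the product structure so that $D=\beta_D\times[0,\frac12]$, $E=\beta_E\times[0,\frac12]$ and
\begin{equation}\label{eq:model}
V\cap C=\bigl(X_0\times[0,\tfrac12]\bigr)\cup\bigl(X_1\times[\tfrac12,1]\bigr),
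\end{equation}
where $X_0=V\cap T$ and $X_1=\overline{X_0\setminus\nu_D}\cup\nu_E$. Removing $\nu_D$ turns the band of $D$ into a disk $\delta$.

If the bands share one curve, then $\nu_E$ joins $\delta$ to a different component of $X_0$. So $X_1$ is isotopic to $X_0$ with one band deleted. This is (i).

If they share both curves, then their union is the torus $T$. Now $X_0$ and $X_1=\delta\cup\nu_E$ are annuli that meet in $\delta$, and their cores $c,c'$ cross once, at a point $p\in\delta$. By (\ref{eq:model}), $V\cap C$ is a regular neighborhood of $(c\times\{0\})\cup(\{p\}\times I)\cup(c'\times\{1\})$. This is (ii).
\end{proof}

\section{Locating the active component}

In this section we simplify the intersection of $S$ with a surface in a block, and we show that essential disks survive cutting along that surface.

\begin{lem}\label{lem:sweep}
Let $N$ be an active or passive block, and let $A\subset N$ be a properly embedded orientable surface with $\partial A$ transverse to $S$. Assume one of the following:

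{\rm(i)} $\partial A$ misses $S$.

{\rm(ii)} $N$ has no trivial annulus and no pair, and each arc of $\partial A$ between consecutive points of $S$ either meets $\partial M$ or spans a band.

\noindent Then, after an isotopy of $S$ supported in $\Int N$, no component of $S\cap A$ cuts off from $A$ a disk disjoint from $\partial M$.
\end{lem}

\begin{proof}
Give a position of $A$ transverse to $S$ the label $V$ if some component of $S\cap A$ is a $V$--curve, and likewise for $W$. We first find an unlabelled position. If $N$ is passive, then any position is unlabelled, by Lemma \ref{lem:meet}(ii).

Suppose $N$ is active, and choose essential disks $D_V\subset V$ and $D_W\subset W$ in $\Int N$. A disk can be shrunk to lie near a point. So there is an isotopy $A_t$ of $A$, fixed near $\partial A$, such that $A_0$ misses $D_V$ and $A_1$ misses $D_W$. Take it to be generic. Then $A_t$ is transverse to $S$ except at finitely many times $t\in(0,1)$, at each of which there is a single nondegenerate tangency. Labels are constant between these times.

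Among the curves under consideration, every $V$--curve meets every $W$--curve. In case (i) they are all circles and this is strong irreducibility; in case (ii) it is Lemma \ref{lem:meet}(i). So $A_0$ is not labelled $W$, and $A_1$ is not labelled $V$. No position has both labels, since $S\cap A_t$ can be pushed off itself in $S\cap N$. At a time $t$ of tangency, the 1--manifolds $S\cap A_{t\pm\varepsilon}$ are isotopic in $S\cap N$ to the intersections of $S$ with the two sides of a product neighborhood of $A_t$. These are disjoint, so the labels $V$ and $W$ do not occur in adjacent intervals. Hence some transverse $A_t$ is unlabelled. Moving $S$ instead of $A$, we may assume that $A$ is unlabelled.

Suppose a circle of $S\cap A$ bounds a disk $\Delta\subset A$, and take $\Delta$ innermost. As there is no label, $\partial\Delta$ bounds a disk $\delta\subset S$, which lies in $\Int N$ by $(*)$. The sphere $\Delta\cup\delta$ bounds a ball in $N$. The interior of this ball misses $S$, for otherwise the ball would contain $S$. Push $\delta$ across the ball and past $\Delta$. This deletes some circles of $S\cap A$ and fixes all other components, so $A$ remains unlabelled. In this way we remove all circles that bound disks in $A$.

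If an arc now cut off a disk disjoint from $\partial M$, then an outermost such disk would be a bigon, and $A$ would have a label.
\end{proof}

\begin{lem}\label{lem:local}
Let $N$ be an active block, and let $A\subset N$ be a properly embedded orientable surface transverse to $S$. Suppose that $S$ cuts $A$ into disks, annuli and tori, all $\pi_1$--injective in $M$. Then some component of $N|A$ contains either an essential disk of $V$, or a disk in $V$ bounded by an arc in $S$ and an arc in $A$ that joins distinct components of $S\cap A$. The same holds for $W$.
\end{lem}

\begin{proof}
Choose an essential disk $D$ of $V$ in $\Int N$ with $|D\cap A|$ minimal. A circle of $D\cap A$ is null-homotopic in $M$, so it bounds a disk in $A\cap V$. An arc of $D\cap A$ with both ends on one component of $S\cap A$ cuts off a disk from $A\cap V$. Surgering $D$ along an innermost or outermost disk of this kind would give an essential disk with fewer intersections. So neither occurs. Now either $D$ misses $A$, or an outermost subdisk of $D$ is as required.
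\end{proof}

\begin{lem}\label{lem:cut}
Let $N$ be an active or passive block. Let $A\subset N$ be a properly embedded union of annuli and tori, each $\pi_1$--injective in $M$, with $\partial A\cap S=\emptyset$. Then an isotopy supported in $\Int N$ makes all curves of $S\cap A$ essential in $A$, and the components of $N|A$ are then blocks. If $N$ is active and the number of these curves is minimal, then one component is active and the others are passive.
\end{lem}

\begin{proof}
The isotopy is given by Lemma \ref{lem:sweep}(i). The components of $N|A$ are irreducible because $A$ is incompressible. They satisfy $(*)$ because $N$ does and the curves of $S\cap A$ are nontrivial in $\pi_1(M)$.

Suppose $N$ is active and $|S\cap A|$ is minimal. By Lemma \ref{lem:local}, some component contains an essential disk of $V$, or a bigon $D\subset V$ whose band lies in $A$. A trivial annulus parallel to that band could be pushed through $A$, removing two curves. So in the second case $D^+$ is essential, by Lemma \ref{lem:plus}. In either case $V$ has an essential disk in $N|A$, and likewise so does $W$. These two disks meet, so they lie in the same component.
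\end{proof}

\section{What does the surface look like in a vertex manifold?}\label{sec:vertex}

The answer depends on whether the boundary curves are vertical or horizontal. Both cases use a description of active solid tori, with which we begin.

\subsection{Active solid tori}

\begin{prop}\label{prop:solid}
Let $U\subset\Int M$ be an active fibered solid torus whose fibers are nontrivial in $\pi_1(M)$. Suppose $S\cap\partial U$ consists of fibers.

{\rm(i)} After an isotopy fixing $\partial U$, $S\cap U$ is obtained from vertical annuli by surgery along one arc that projects to an embedded arc.

{\rm(ii)} Some core $k$ of $U$ misses $S$, and $U\setminus\eta(k)$ is active.
\end{prop}

\begin{proof}
Suppose $U$ has a trivial annulus. Its core is nontrivial in $\pi_1(M)$, so the essential disks in $U$ miss the annulus and its parallelism region. Isotope that region to be a union of fibers, and remove a fibered neighborhood of it from $U$. This leaves a smaller active fibered solid torus, whose boundary meets $S$ in fewer curves, and the conclusions for it imply those for $U$. So we may assume that $U$ has no trivial annulus.

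We claim that $U$ has a pair. If not, apply Lemma \ref{lem:sweep}(ii) to a meridian disk $\Delta$ whose boundary is transverse to the fibers. Every arc or circle in $\Delta$ cuts off a disk, so $S$ can be made disjoint from $\Delta$. Then $S$ misses $\partial U$ as well, and so lies in a ball. This is impossible.

Let $D\subset V$, $E\subset W$ be a pair, let $C$ be the collar of Lemma \ref{lem:collar}, and let $U'=\overline{U\setminus C}$. Every component of $S\cap C$ reaches $\partial U$, so $U'$ is a block. It is passive, since $C$ contains $D^+$ and $E^+$. By Lemmas \ref{lem:meet}(ii) and \ref{lem:classical}, $S\cap U'$ consists of meridian disks or of boundary parallel annuli. Meridian disks require a change of slope, hence case (ii) of Lemma \ref{lem:collar}. But then $S\cap U$ would be an annulus bounded by fibers, and such an annulus contains the boundary of no essential disk. So $S\cap U'$ consists of boundary parallel annuli. These miss a core of $U'$, which proves (ii). We also obtain $\chi(S\cap U)=-2$.

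Next we find a disk $G$ as in Lemma \ref{lem:tube}. In case (i) of Lemma \ref{lem:collar}, exactly one end of the top of $E$ lies on the band of $D$, and we take $G=D^+$. In case (ii), $S\cap U'$ is a single annulus, parallel to one of the two bands of $U'$. Exchanging $V$ and $W$ if necessary, we may assume that this is the band $X_1\times\{1\}$ in (\ref{eq:model}). Let $\gamma$ be the arc in $\nu_E$ that crosses $\beta_E$ once and spans $X_1$. Let $G$ be the union of $\gamma\times[\frac12,1]$ and a bigon of $U'$ with base $\gamma\times\{1\}$. Then $G\subset V$, and $G$ meets $E$ only in the point $(\gamma\cap\beta_E)\times\{\frac12\}$.

Let $S_0$ be $S$ compressed along $G$. Then $\chi(S_0\cap U)=0$. The top of $E$ joins both sides of $\partial G$ to $\partial U$, so $S_0\cap U$ has no closed component. It has no disk component, since the fibers are nontrivial in $\pi_1(M)$. So it consists of annuli, which for the same reason are incompressible. Make them vertical. By Lemma \ref{lem:tube}, $S$ is recovered by surgery along a pushed-in spanning arc of a band. The band is vertical, so this arc can be chosen to project to an embedded arc.
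\end{proof}

\subsection{Vertex manifolds with vertical boundary curves}

\begin{prop}\label{prop:vert}
Let $N$ be an active or passive Seifert vertex manifold such that $S\cap\partial N$ consists of fibers or is empty. After an isotopy fixing $\partial N$, the surface $S\cap N$ is vertical if $N$ is passive, and pseudovertical with a single tube if $N$ is active.
\end{prop}

\begin{proof}
Choose vertical annuli $A$, with $\partial A\cap S=\emptyset$, that cut $N$ into fibered solid tori. Apply Lemma \ref{lem:cut}, and isotope the curves of $S\cap A$ to be fibers. In each passive solid torus, $S$ can be made vertical by Lemmas \ref{lem:meet}(ii) and \ref{lem:classical}. If $N$ is active, there is exactly one other solid torus, and it is active. Shrink it slightly so that it lies in $\Int M$, and apply Proposition \ref{prop:solid}(i).
\end{proof}

\subsection{Vertex manifolds with horizontal boundary curves}

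\begin{prop}\label{prop:hor}
Let $N$ be an active or passive vertex manifold with no trivial annulus and no pair. Suppose that each curve of $S\cap\partial N$ is a fiber or is horizontal and that, if $N$ is Seifert fibered, at least one is horizontal. Then after an isotopy fixing $\partial N$ the following holds. If $N$ is passive, then $S\cap N$ is horizontal. If $N$ is active, then $S\cap N$ is pseudohorizontal, or is obtained from a horizontal surface by surgery along a pushed-in spanning arc of a band.
\end{prop}

\begin{proof}
\textbf{Step 1: Cutting $N$.}
Choose disjoint arcs in the base that meet every boundary component and cut the base into disks, each with at most one exceptional point. Let $A$ be their preimage, a union of vertical annuli or rectangles. In the Seifert case, choose the arcs so that each annulus has an end on a fixed boundary torus carrying horizontal curves, and so that $\partial A$ misses all curves of $S\cap\partial N$ that are fibers.

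Apply Lemma \ref{lem:sweep}(ii). Every arc of $S\cap A$ now runs from one vertical side of its annulus or rectangle to the other. Each annulus contains such an arc, so there are no closed curves. In the Seifert case it follows that every boundary torus of $N$ carries horizontal curves, and hence misses $\partial M$. Isotope the arcs to be transverse to the fibers. Then $S$ is horizontal near $A\cup\Fr N$.

The components $U_j$ of $N|A$ are fibered solid tori or copies of $D^2\times I$. No $U_j$ contains $S$, because $S$ meets $\partial N$ in the Seifert case and does not lie in a ball in the product case. The curves of $S\cap\Fr U_j$ are horizontal, and $\Fr U_j$ shares a vertical strip with $\Fr N$. Every curve and every band in $\Fr U_j$ crosses this strip. Hence $U_j$ is a block. Moreover, any bigon of $U_j$ can be slid, by an isotopy of $U_j$ preserving $S$, until its base is a fiber segment in the strip. It is then a bigon of $N$.

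\textbf{Step 2: The marked component.}
Call a component of $S\cap U_j$ \emph{marked} if it contains a $V$--curve or a $W$--curve of $U_j$. If $U_j$ has no marked component, then $S\cap U_j$ is incompressible and includes no trivial annulus. By Lemma \ref{lem:classical} it consists of disks, which we make horizontal. If $N$ is passive, then no component is marked, by Step 1 and Lemma \ref{lem:meet}(ii), and we are done.

Suppose $N$ is active. By Lemma \ref{lem:local}, some $U_j$ contains an essential disk or a bigon in $V$, and some $U_j$ contains one in $W$. A $V$--curve and a $W$--curve on different components would, after sliding, be disjoint curves of $N$, contrary to Lemma \ref{lem:meet}(i). So there is exactly one marked component $Q$. The piece $U$ containing $Q$ contains an essential disk or a bigon on each side of $S$. Outside $U$, the surface $S\cap N$ is now horizontal.

\textbf{Step 3: $U$ is not active.}
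Suppose it is. Then $Q$ contains the boundaries of essential disks of both $V$ and $W$. Let $c$ be a component of $\partial Q$.

Assume first that $c$ bounds a disk in $U$. Take a properly embedded disk in $U$ bounded by a push-off of $c$ in $\Fr U$. By Lemma \ref{lem:sweep}(i), we can make it disjoint from $S$. So a curve in $Q$ parallel and close to $c$ bounds a disk in $V$ or $W$. This curve misses the two essential disks in $\Int U$, so by strong irreducibility it bounds a disk in $S$. By $(*)$, $Q$ is a disk, which is absurd.

Otherwise $U\subset\Int M$ is a solid torus, and $c$ is homotopic to a nonzero power of its central fiber. Give $U$ a new fibration in which the curves of $S\cap\partial U$ are fibers, and let $k$ be the core given by Proposition \ref{prop:solid}(ii). Then $N\setminus\eta(k)$ is an active block with no trivial annulus and no pair. The product $U\setminus\eta(k)$ contains an annulus running from an original fiber in $\Fr N$ to $\partial\eta(k)$. One boundary curve of this annulus meets $S$ and the other does not. So in any position the annulus contains an arc of intersection that cuts off a disk. This contradicts Lemma \ref{lem:sweep}(ii).

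\textbf{Step 4: Conclusion.}
We may now assume that $U$ contains no essential disk of $V$. Then it contains a bigon $D\subset V$, and $D^+$ is inessential. By Lemma \ref{lem:plus}, $Q$ is a trivial annulus, parallel to a band $B$ through a region $R\subset V$. There are two cases.

\emph{Case 1: $U$ contains a bigon $E\subset W$.}
The top of $E$ lies in $Q$, so the band of $E$ also has boundary $\partial Q$. Hence $\Fr U$ is a torus made of these two bands, and $S\cap U=Q$. Take a bigon in $R$ with the same top as $E$. Its union with $E$ is a meridian disk of $U$ that meets $Q$ in one spanning arc. So the core of $Q$ is a core of $U$, and an isotopy fixing $\partial U$ takes it to the central fiber. Thus $S\cap N$ is pseudohorizontal.

\emph{Case 2: $U$ contains an essential disk $G\subset W$.}
Here $\partial G$ is the core of $Q$, so the curves of $S\cap\Fr U$ bound disks in $U$. The components of $S\cap U$ other than $Q$ are unmarked, so they form an incompressible surface in $U\setminus\eta(R)\cong U$. By Lemma \ref{lem:classical} they are disks. Compressing $S$ along $G$ therefore gives a surface $S_0$ that meets $U$ in disks with horizontal boundary, and so $S_0\cap N$ can be made horizontal. Slide the base of $D$ into $\Fr N$. The top of $D$ spans $Q$, so we may arrange that $\partial G$ crosses it once. Lemma \ref{lem:tube} gives the last alternative of the proposition.
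\end{proof}

\section{Assembling the proofs}

It remains to choose a minimal position and apply the propositions to each vertex manifold.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The manifold $M$ is an active block. Using Lemma \ref{lem:cut}, isotope $S$ to meet $\mathcal T$ in essential curves, as few as possible, and then to meet each edge manifold in spanning annuli. One vertex manifold $N$ is active and the others are passive. No vertex manifold has a trivial annulus, since pushing it through the frontier would give a copy of $\mathcal T$ meeting $S$ in fewer essential curves.

Suppose first that $N$ has a pair, and let $C=T\times I$ be the collar of Lemma \ref{lem:collar}. The surface $T\times\{1\}$ can replace the corresponding component of $\mathcal T$, so minimality excludes case (i) of that lemma. Thus case (ii) holds. By an ambient isotopy, absorb $C$ into the adjacent edge manifold, in which $S$ is then of type (2). All vertex manifolds are now passive. Each component of their frontiers meets $S$ in the same number of essential curves as before, so by minimality there are still no trivial annuli.

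Whether or not $N$ had a pair, we have reached a position in which every vertex manifold is active or passive and has no trivial annulus and no pair. (For the passive ones we use Lemma \ref{lem:meet}(ii).) By an isotopy preserving the vertex and edge manifolds, make each curve of $S\cap\partial M_v$ a fiber or horizontal. Apply Proposition \ref{prop:vert} or Proposition \ref{prop:hor} to each $M_v$. The passive vertex manifolds then meet $S$ vertically or horizontally.

If $N$ had a pair, we have (d). Otherwise $N$ is active, and Proposition \ref{prop:vert} gives (a), or Proposition \ref{prop:hor} gives (b) or a horizontal surface with a tube along a spanning arc of a band. In the last case, slide the arc through the band into the adjacent edge manifold. This gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $M$ has no edge, Theorem \ref{thm:noedge} applies. Suppose it has an edge. If both $V$ and $W$ contain essential disks, then $S$ is standard by Theorem \ref{thm:sharp}. Otherwise one of them, say $V$, contains none. It is not a ball, since $\pi_1(M)\neq1$, so it is a collar of a component of $\partial M$. A surface parallel and close to that component is vertical in the Seifert vertex manifolds, horizontal in the product vertex manifolds, and a union of spanning annuli in the edge manifolds. So $S$ is standard in this case too.
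\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Isotope the incompressible surface $\mathcal F=\bigcup F_i$ to meet $\mathcal T$ in as few curves as possible, and to meet the edge manifolds in spanning annuli. In each vertex manifold it is then incompressible and has no disks and no boundary parallel annuli. By Theorem \ref{thm:jaco} we may take it to be vertical or horizontal there.

Cutting a vertex manifold along a vertical surface gives totally orientable Seifert fibered spaces. Cutting along a horizontal surface gives interval bundles. These are products over orientable surfaces, because the fibers can be coherently oriented. An edge manifold that meets $\mathcal F$ is cut into copies of $(\text{annulus})\times I$, attached along $\pi_1$--injective annuli of fibers. So the components of $M|\mathcal F$ are totally orientable generalized graph manifolds, and Theorem \ref{thm:main} applies to each of them. The statement about amalgamation follows from Theorem \ref{thm:untel}.

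Finally, $\chi(\partial_+X)-\chi(\partial_-X)$ is twice the number of 0--handles minus twice the number of 1--handles in a union $X$ of compression bodies. The $V_i$ together have the same handles as $V$, and $\bigcup\partial_-V_i=\partial_-V\cup\mathcal F$. Summing over $i$ gives $\chi(S)=\sum\chi(S_i)-\sum\chi(F_i)$.
\end{proof}

\end{document}
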